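\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On bent sets of maximum size in six variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bent set is a set of Boolean functions in $m$ variables, any two of
which have a bent sum. It is an open problem whether every bent set of the
maximum size $2^{m-1}$ becomes a set of quadratic functions after a fixed
function is added. We prove that this holds for $m=6$, the first case in
which nonquadratic bent functions exist. It follows that every binary
$(64,2^{12},28)$ code which is a union of cosets of the first order
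Reed--Muller code is a translate of a Kerdock code.
The cases $m\ge 8$ are not settled here.
\end{abstract}

\section{Introduction}\label{sec:1}

A \emph{Boolean function} in $m$ variables is a map $f:\FF_2^m\to\FF_2$.
It has a unique expression as a sum of squarefree monomials in
$x_1,\ldots,x_m$, and the degree of this expression is the \emph{degree}
of $f$. We call $f$ \emph{quadratic} if its degree is at most $2$.
The functions of degree at most $r$ form the Reed--Muller code $R(r,m)$.
Suppose that $m$ is even. Then $f$ is \emph{bent} if
\[
W_f(a)=\sum_{x\in\FF_2^m}(-1)^{f(x)+a\cdot x}=\pm2^{m/2}
\quad\text{for all }a\in\FF_2^m.
\]
A set $\cS$ of Boolean functions in $m$ variables is a \emph{bent set}
if $f+g$ is bent for all distinct $f,g\in\cS$.
Adding one function to all members preserves this property,
so there is no loss in assuming that $0\in\cS$.

A bent set $\cS$ gives $|\cS|+1$ mutually unbiased bases of
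$\mathbb{R}^{2^m}$, and hence $|\cS|\le2^{m-1}$
(see~\cite{BK} and \cite{CCKS}). Bent sets are also used to construct
linking systems of difference sets~\cite{JLS}.
A bent set of $2^{m-1}$ quadratic functions is a \emph{Kerdock set},
and the union of the corresponding cosets of $R(1,m)$ is a
\emph{Kerdock code}.
Such sets exist for every even $m$~\cite{Kerdock}, and they are
described geometrically by orthogonal spreads
(see~\cite{CCKS} and \cite{Kantor82}).
The Kerdock codes of length $64$ were enumerated by Phelps~\cite{Phelps}.

Every known bent set of size $2^{m-1}$ containing $0$ is a Kerdock set,
and it is an open problem whether there are others.
We refer to~\cite{BK} and \cite[Chapter~6]{Carlet} for the background, and
to~\cite{Kantor26} for the corresponding sets of $\mathbb{Z}_4$-valued
functions. All bent functions in at most four variables are
quadratic~\cite{Rothaus}, so the problem begins with $m=6$.
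Our main result settles this case.

\begin{main}\label{thm:main}
Let $\cS$ be a bent set in six variables with $0\in\cS$ and $|\cS|\ge31$.
Then $\cS$ and $R(1,6)$ together span $R(2,6)$.
In particular, every bent set of size $32$ in six variables
containing $0$ is a Kerdock set.
\end{main}

\begin{rem}
\begin{enumerate}
\item
Some assumption on $|\cS|$ is needed. The eight functions
$(x,y)\mapsto\Tr(\lambda xy^3)$ $(\lambda\in\FF_8)$ on
$\FF_8\times\FF_8$ form a bent set, and seven of them have degree $3$.
\item
Theorem~\ref{thm:main} falls short of a solution for general $m$.
The congruence modulo $16$ in Proposition~\ref{prop:lower}
gives no information when $m\ge8$.
\end{enumerate}
\end{rem}

In terms of codes, the theorem shows that the enumeration
in~\cite{Phelps} remains complete when the cosets of $R(1,6)$ are not
required to lie in $R(2,6)$.

\begin{cor}\label{cor:code}
Let $K$ be a binary code of length $64$ with $2^{12}$ codewords and
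minimum distance $28$. If $K$ is a union of cosets of $R(1,6)$,
then $K$ is a translate of a Kerdock code.
\end{cor}

The proof uses neither a computer nor the classification of bent
functions. In Section~\ref{sec:pre}, we collect facts on Reed--Muller
codes and on their associated graded algebra.
In Section~\ref{sec:span}, we show that the relations among the members
of $\cS$ form a self-orthogonal code. This forces the code spanned by
$\cS$ and $R(1,6)$ to have dimension at least $22$.
We also show that the product of two of its words has degree at most $4$.
In Section~\ref{sec:proof}, we characterize $R(2,6)$ by these properties,
and we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:code}.

\section{Preliminaries}\label{sec:pre}

From now on, $m=6$ and we write $R(r)$ for $R(r,6)$.

\subsection{Codes and bent functions}

The \emph{weight} $\wt(f)$ of a Boolean function is the number of points
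at which it takes the value $1$. For a binary linear code $D$, we denote
by $D^\perp$ its dual with respect to the standard inner product.
If $D$ has length $n$ and is \emph{self-orthogonal}, that is,
$D\subseteq D^\perp$, then $\dim D\le\lfloor n/2\rfloor$.
We have
\begin{equation}\label{eq:RM}
\dim R(1)=7,\quad \dim R(2)=22\quad\text{and}\quad R(1)^\perp=R(4)
\end{equation}
(see~\cite[Chapter~13]{MS}).
The sum of a bent function and an element of $R(1)$ is bent.
By a theorem of Rothaus~\cite{Rothaus}, every bent function in six
variables lies in $R(3)$.

\subsection{The graded algebra}

Put $\Lambda^r=R(r)/R(r-1)$, where $R(-1)=0$.
Pointwise multiplication makes $\Lambda=\bigoplus_{r=0}^6\Lambda^r$
a commutative graded algebra in which $x^2=0$ for all $x\in\Lambda^1$.
It is the exterior algebra of $\Lambda^1$.
For any basis $x_1,\ldots,x_6$ of $\Lambda^1$, the monomials
$x_I=\prod_{i\in I}x_i$ with $|I|=r$ form a basis of $\Lambda^r$.
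Thus, the pairing
\begin{equation}\label{eq:pair}
\Lambda^r\times\Lambda^{6-r}\to\Lambda^6\cong\FF_2
\end{equation}
is nondegenerate. For subspaces $A$ and $B$ of $\Lambda$, we write $AB$
for the span of the products $ab$ with $a\in A$ and $b\in B$.

We use Lov\'asz's form of the Kruskal--Katona
theorem~\cite[Problem~13.31]{Lovasz}: if a family consists of
$\binom{\xi}{3}$ triples, where $\xi\ge3$ is real, then at least
$\binom{\xi}{2}$ pairs are contained in members of the family.
It is transferred to subspaces by the usual argument with leading terms.

\begin{lem}\label{lem:shadow}
If $T$ is a subspace of $\Lambda^3$ with $0<\dim T<10$, then
$\dim\Lambda^1T>\dim T$.
\end{lem}

\begin{proof}
Put $t=\dim T$ and order the monomials lexicographically.
Exactly $t$ monomials $x_I$ occur as leading monomials of nonzero
elements of $T$. If $x_I$ is the leading monomial of $\theta$ and
$i\notin I$, then $x_{I\cup\{i\}}$ is the leading monomial of
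$x_i\theta$. Hence, $\dim\Lambda^1T$ is at least the number of
$4$-subsets of $\{1,\ldots,6\}$ containing one of these triples $I$.
This is also the number of pairs contained in one of the $t$
complementary triples. Write $t=\binom{\xi}{3}$ with $3\le\xi<5$. Then
\[
\dim\Lambda^1T\ge\binom{\xi}{2}=\frac{3t}{\xi-2}>t.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:star}
Let $U$ be a subspace of $\Lambda^2$ such that
\[
\dim U\ge5,\quad UU=0\quad\text{and}\quad\dim\Lambda^1U\le10.
\]
Then $U=x\Lambda^1$ for some nonzero $x\in\Lambda^1$.
\end{lem}

\begin{proof}
Let $\omega$ be a nonzero element of $U$. By the normal form of
alternating forms~\cite[Chapter~15]{MS}, there is a basis of $\Lambda^1$
in which $\omega$ is one of
\[
x_1x_2,\qquad x_1x_2+x_3x_4,\qquad x_1x_2+x_3x_4+x_5x_6.
\]

Consider the third case, and put $p_i=x_{2i-1}x_{2i}$ $(i=1,2,3)$.
Multiplication by $\omega$ sends the twelve quadratic monomials other
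than $p_1,p_2,p_3$ to twelve distinct monomials, none of which has the
form $p_ip_j$. It sends $\sum_i c_ip_i$ to
$\sum_{i<j}(c_i+c_j)p_ip_j$.
Its kernel in $\Lambda^2$ is therefore $\{0,\omega\}$.
This is impossible, since $\omega U=0$.

Consider the second case. The elements $x_1\omega,\ldots,x_4\omega$
are linearly independent. Write $\eta\in U$ as
\[
\eta=\eta_0+x_5\alpha+x_6\beta+cx_5x_6,
\]
where $\eta_0,\alpha,\beta$ involve only $x_1,\ldots,x_4$ and
$c\in\FF_2$. From $\omega\eta=0$, we obtain $\alpha=\beta=0$ and $c=0$.
Thus, $\Lambda^1U$ contains
\[
x_5U\oplus x_6U\oplus\langle x_1\omega,\ldots,x_4\omega\rangle,
\]
whose dimension is at least $14$, a contradiction.

Hence, every nonzero element of $U$ is a product $yz$ with
$y,z\in\Lambda^1$, and it corresponds to the $2$-dimensional subspace
$\langle y,z\rangle$. Since $UU=0$, any two of these subspaces meet
nontrivially. Take two distinct ones, and let $\langle x\rangle$ be their
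intersection and $E$ their $3$-dimensional sum.
Suppose that a third one does not contain $x$. Then it lies in $E$, and
the three subspaces have no nonzero vector in common.
So every $2$-dimensional subspace meeting all three lies in $E$.
This gives $\dim U\le3$, a contradiction.
Therefore, $U\subseteq x\Lambda^1$, and equality holds because
$\dim x\Lambda^1=5$.
\end{proof}

\section{The code spanned by a bent set}\label{sec:span}

In this section, $\cS=\{f_1,\ldots,f_n\}$ is a bent set of size $n$ in
six variables with $0\in\cS$. We denote by $C(\cS)$ the linear code
spanned by $\cS$ and $R(1)$. Every nonzero member of $\cS$ is bent, so
\begin{equation}\label{eq:between}
R(1)\subseteq C(\cS)\subseteq R(3).
\end{equation}

\begin{prop}\label{prop:lower}
The code
\[
D=\Bigl\{c\in\FF_2^n\Bigm|\sum_{k=1}^nc_k=0,\
\sum_{k=1}^nc_kf_k\in R(1)\Bigr\}
\]
is self-orthogonal. Consequently,
$\dim C(\cS)\ge6+\lceil n/2\rceil$.
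\end{prop}

\begin{proof}
Let $P$ be the support of a nonzero word of $D$. Then $|P|$ is even and
$\sum_{k\in P}f_k\in R(1)$. By adding an element of $R(1)$ to one
summand, we find functions $g_k\in f_k+R(1)$ $(k\in P)$ whose sum is the
constant function $|P|/2\bmod2$. For every $x\in\FF_2^6$, the integer
\[
u(x)=\sum_{k\in P}(-1)^{g_k(x)}=|P|-2\,|\{k\in P\mid g_k(x)=1\}|
\]
is then divisible by $4$. Given a second nonzero word of $D$, possibly
the same one, define $P'$, $g'_l$ and $u'$ in the same way. We have
\begin{equation}\label{eq:16}
\sum_{k\in P}\sum_{l\in P'}\sum_{x\in\FF_2^6}(-1)^{g_k(x)+g'_l(x)}
=\sum_{x\in\FF_2^6}u(x)u'(x)\equiv0\pmod{16}.
\end{equation}
If $k\ne l$, then $g_k+g'_l$ is bent, and the innermost sum
in~\eqref{eq:16} is $\pm8$. If $k=l$, then $g_k+g'_l\in R(1)$, and that
sum is $0$ or $\pm64$. Hence, the number $|P||P'|-|P\cap P'|$ of pairs
with $k\ne l$ is even. So $|P\cap P'|$ is even, and $D$ is
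self-orthogonal.

By definition, $D$ is the kernel of a linear map from $\FF_2^n$ to
$\FF_2\oplus(C(\cS)/R(1))$, a space of dimension $\dim C(\cS)-6$. Thus,
\[
\dim C(\cS)-6\ge n-\dim D\ge\lceil n/2\rceil.\qedhere
\]
\end{proof}

The next lemma is a standard kind of divisibility argument for Walsh
transforms (see~\cite{Carlet}). We include the proof.

\begin{lem}\label{lem:product}
If $f,g\in C(\cS)$, then $fg\in R(4)$.
\end{lem}

\begin{proof}
By bilinearity, we may assume that $f,g\in\cS\cup R(1)$.
If $f=g$, or if one of the two lies in $R(1)$, then the claim follows
from~\eqref{eq:between}. In the remaining case, $f$, $g$ and $f+g$ are
all bent. Regarding $fg$ as a function with integer values $0$ and $1$,
we have
\[
4fg=1-(-1)^f-(-1)^g+(-1)^{f+g}.
\]
Put $F(a)=\sum_x f(x)g(x)(-1)^{a\cdot x}$. Then
\[
4F(a)=64\delta_{a,0}-W_f(a)-W_g(a)+W_{f+g}(a)\equiv8\pmod{16},
\]
so $F(a)\equiv2\pmod4$ for all $a$. Let $\ell_a(x)=a\cdot x$. Both
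\[
\wt(fg)=F(0)\quad\text{and}\quad
\wt(fg\ell_a)=\frac{F(0)-F(a)}{2}
\]
are even. Hence, $fg\in R(1)^\perp=R(4)$.
\end{proof}

\section{A characterization of $R(2,6)$}\label{sec:proof}

The following proposition is a linear counterpart of a case of Katona's
theorem~\cite{Katona}, according to which a family of subsets of a
$6$-set has at most $22$ members if the union of any two has at most four
elements.

\begin{prop}\label{prop:upper}
Let $C$ be a linear code with $R(1)\subseteq C\subseteq R(3)$ such that
$fg\in R(4)$ for all $f,g\in C$. If $\dim C\ge22$, then $C=R(2)$.
\end{prop}

\begin{proof}
Let $U$ be the image of $C\cap R(2)$ in $\Lambda^2$, and let $T$ be the
image of $C$ in $\Lambda^3$. Then
\begin{equation}\label{eq:UT}
\dim U+\dim T=\dim C-7\ge15.
\end{equation}
The assumption on products gives $UT=0$ in $\Lambda^5$ and $TT=0$ in
$\Lambda^6$. Since~\eqref{eq:pair} is nondegenerate and
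$\dim\Lambda^3=20$, the second relation yields $\dim T\le10$.
The first shows that $U$ is orthogonal to $\Lambda^1T$. Together
with~\eqref{eq:UT}, this gives
\[
\dim\Lambda^1T\le15-\dim U\le\dim T.
\]
By Lemma~\ref{lem:shadow}, $\dim T$ is $0$ or $10$.
If $T=0$, then $C\subseteq R(2)$, and equality holds by~\eqref{eq:RM}.

Suppose that $\dim T=10$. Then $\dim U\ge5$, and $T$ is its own
orthogonal complement in $\Lambda^3$. Since $\Lambda^1U$ is orthogonal
to $T$, we have
\begin{equation}\label{eq:inT}
\Lambda^1U\subseteq T.
\end{equation}
It follows that $UU\Lambda^1\subseteq UT=0$. Thus, $UU\Lambda^2=0$, and
so $UU=0$. Now Lemma~\ref{lem:star} applies. After a linear change of
variables, we have $U=x_1\Lambda^1$. Since $\dim x_1\Lambda^2=10$,
\eqref{eq:inT} shows that $T=x_1\Lambda^2$.

Let $\Gamma=\bigoplus_{r=0}^5\Gamma^r$ be the subalgebra of $\Lambda$
generated by $x_2,\ldots,x_6$. We identify an element of $\Gamma^2$ with
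the function given by the same sum of monomials $x_ix_j$
$(2\le i<j\le6)$. The code $C$ contains $R(1)$ and all the functions
$x_1x_i$. Since $T=x_1\Lambda^2$, for each $q\in\Gamma^2$ we can
therefore choose $\varphi(q)\in\Gamma^2$ with
\[
x_1q+\varphi(q)\in C.
\]
As functions, $x_1^2=x_1$. Hence, for $q,r\in\Gamma^2$,
\[
(x_1q+\varphi(q))(x_1r+\varphi(r))
=x_1\bigl(qr+q\varphi(r)+\varphi(q)r\bigr)+\varphi(q)\varphi(r).
\]
This function has no terms of degree $5$, which means that
\begin{equation}\label{eq:phi}
qr+q\varphi(r)+\varphi(q)r=0\quad\text{in }\Gamma^4.
\end{equation}

Take $q=x_ix_j$ and multiply~\eqref{eq:phi} by $x_i$ in $\Gamma$.
We obtain $x_i\varphi(q)r=0$ for all $r\in\Gamma^2$.
The pairing $\Gamma^3\times\Gamma^2\to\Gamma^5$ is nondegenerate, so
$x_i\varphi(q)=0$. In the same way, $x_j\varphi(q)=0$.
Thus, every monomial of $\varphi(q)$ contains both $x_i$ and $x_j$, and
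\[
\varphi(x_ix_j)=\varepsilon_{ij}x_ix_j
\quad\text{for some }\varepsilon_{ij}\in\FF_2.
\]
For disjoint pairs $\{i,j\}$ and $\{k,l\}$, \eqref{eq:phi} now reads
$\varepsilon_{ij}+\varepsilon_{kl}=1$. In the cyclic sequence
\[
\{2,3\},\ \{4,5\},\ \{2,6\},\ \{3,4\},\ \{5,6\},
\]
consecutive pairs are disjoint. The sum of the five resulting equations
is $0=1$. This contradiction excludes $\dim T=10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|\cS|\ge31$, Proposition~\ref{prop:lower} gives
$\dim C(\cS)\ge22$. By~\eqref{eq:between} and Lemma~\ref{lem:product},
$C(\cS)$ satisfies the other assumptions of
Proposition~\ref{prop:upper}. Hence, $C(\cS)=R(2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:code}]
After a translation, we may assume that $0\in K$. Choose a set $\cS$ of
representatives of the $32$ cosets of $R(1)$ in $K$, with $0\in\cS$.
For distinct $f,g\in\cS$, the distance between $f+R(1)$ and $g+R(1)$ is
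\[
32-\frac12\max_a|W_{f+g}(a)|\ge28.
\]
So $|W_{f+g}(a)|\le8$ for all $a$. Parseval's identity
$\sum_aW_{f+g}(a)^2=64^2$ forces equality for all $a$.
Thus, $\cS$ is a bent set, and it is a Kerdock set by
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
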